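\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{Def}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title{Stabilizing Any Count of Multiparameter Features is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hierarchical stabilization makes a discrete invariant of persistence modules stable by minimizing it over interleaving discs. G\"afvert and Chach\'olski showed that this is NP-hard for the number of generators, and suggested that multivariate persistent information may be hard to extract in general. We prove a general theorem of this kind. Over a finite field and with at least two parameters, take any invariant of bounded modules that does not depend on the scales of the axes. Then its stabilization either fails to count direct summands or is NP-hard to approximate within every constant factor. This covers all Betti numbers and the size of the signed barcode. We also prove that the distance from a module to the nearest interval decomposable module is NP-hard to approximate within any factor less than $2$.
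\end{abstract}

\maketitle

\section{Introduction}

A data set with $r$ measurements leads, by taking homology, to an $r$-parameter persistence module. For $r=1$ this module is a direct sum of bars, and a basic way to summarize it is to count the bars longer than a threshold. The count is stable and quick to compute. It also has an intrinsic meaning, as the least number of bars in any module within a given distance of the original one.

For $r\geq2$ there is no barcode \cite{CZ}, but the last description still makes sense. Given an invariant $f$ with values in the natural numbers, put
\[
\widehat f\,G(\tau):=\min\{f(F)\mid d_I(G,F)\leq\tau\},
\]
where $d_I$ is the interleaving distance. This is the \emph{hierarchical stabilization} of G\"afvert and Chach\'olski \cite{GC}, which extends the feature counting function of \cite{SCL}. Every choice of $f$ gives a $1$-Lipschitz invariant. The question is which of them can be computed.

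In \cite{GC} it is shown that $\widehat\beta_0$, the stabilized number of generators, is NP-hard to compute. That paper also defines the stabilized higher Betti numbers, without determining their complexity. It suggests that extracting multivariate persistent information, from the rank invariant or otherwise, may be NP-hard in general. One could hope instead that $\beta_0$ is an unlucky choice and that some other notion of the number of features behaves better. Our main result rules this out.

Call a module a \emph{box} if it is the indicator module of a product of bounded half-open intervals. Say that $\widehat f$ \emph{counts} if for every $k$ there is an $m$ such that each module $H$ with $m$ box summands satisfies $\widehat f\,H(\tau)>k$ for some $\tau>0$. This asks only that many separate features be registered at some scale, however small.

\begin{T1}
Let the coefficient field be finite and let $r\geq2$. Let $f$ be an invariant of bounded tame $r$-parameter modules that is unchanged by monotone rescalings of the axes. If $\widehat f$ counts, then approximating $\widehat f$ within any constant factor is NP-hard.
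\end{T1}

The invariant need not be additive, homological or computable. The hypotheses hold whenever $f$ shares four properties with the number of bars: it is additive, rescaling invariant, lower semicontinuous, and non-zero on a box (Proposition~\ref{prop:criteria}). They hold for each of $\beta_0,\dots,\beta_r$. They also hold for the number of bars in the signed barcode \cite{BOO}, which depends only on the rank invariant. The proof is a single reduction that works for all $f$. It produces a module that either is close to a sum of two boxes, or has the property that \emph{every} nearby module splits off many boxes on a suitable coarser grid.

A different response to the lack of barcodes is to look for a nearby module that has one, that is, a nearby direct sum of interval modules. Approximations of this kind are studied for example in \cite{DX,LCB}. Our second result concerns the best such approximation.

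\begin{T2}
Let the coefficient field be finite or the rationals, and fix $r\geq2$ and $m\geq1$. It is NP-hard to distinguish between the following cases for a bounded tame module $G$:
\begin{enumerate}
\item $G$ is $1$-interleaved with a direct sum of interval modules;
\item every tame $F$ with $d_I(G,F)<2$ has an indecomposable summand with a value of dimension greater than $m$.
\end{enumerate}
In particular, the distance to the tame interval decomposable modules is NP-hard to approximate within any factor less than $2$.
\end{T2}

Over a finite field, exact decomposition takes polynomial time \cite{CIK}. Thus one can test whether a module has a barcode, but it is NP-hard to test whether it has one up to noise.

Apart from \cite{GC}, which reduces from the rank problem of Peeters \cite{Pe}, the closest earlier result is that of Bjerkevik, Botnan and Kerber \cite{BBK}. They show that the distance between two \emph{given} modules is NP-hard to approximate within a factor less than $3$. In our problems the second module is unknown, and the work lies in controlling all modules in a disc. Algorithms for $\widehat\beta_0$ in special cases are given in \cite{CCS}. Bjerkevik's pruning \cite{Bj} finds approximate decompositions with a loss proportional to the pointwise dimension, and Theorem 2 shows that some loss is unavoidable in polynomial time unless $\mathrm P=\mathrm{NP}$. See \cite{BBS} for a recent survey. We know of no earlier hardness result for $\widehat\beta_n$ with $n\geq1$, for the stabilized size of the signed barcode, or for the distance to interval decomposable modules.

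Both theorems are worst-case statements about the interleaving distance. Theorem 1 concerns the value of $\widehat f$ at a prescribed $\tau$, and does not exclude algorithms that are allowed to change $\tau$ by a constant factor.

\subsection*{Organization}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:count} discusses the hypotheses of Theorem 1 and verifies them in examples. Section~\ref{sec:one} describes tractable cases. Theorem 1 is proved in Section~\ref{sec:two}, and in Section~\ref{sec:betti} we remove the boundedness assumption for Betti numbers. Theorem 2 is proved in Section~\ref{sec:barcodes}.

\section{Notation \& background}\label{sec:notation}

\begin{point}
We fix a field $K$ and a number of parameters $r$. The symbol $\Q^r$ denotes the poset of $r$-tuples of rational numbers, with meet $\wedge$ and join $\vee$. We write $v\prec w$ if $v_i<w_i$ for all $i$. A number $t$ also stands for the tuple $(t,\dots,t)$. Persistence modules are functors from $\Q^r$ to $K$-vector spaces, and from now on we call them functors. Unlike \cite{GC} we allow negative coordinates. This is only a convenience, since our constructions can be translated into the non-negative orthant.
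\end{point}

\begin{point}{\bf Tameness.}
A {\bf grid} is a product $\Gamma=\Gamma_1\times\dots\times\Gamma_r$ of non-empty finite subsets of $\Q$. The {\bf extension} of a functor $F$ on $\Gamma$ sends $v\in\Q^r$ to $F(\gamma)$, where $\gamma$ is the largest element of $\Gamma$ below $v$, and to $0$ if there is no such element. A functor is {\bf defined on} $\Gamma$ if it is isomorphic to the extension of its restriction to $\Gamma$. It is {\bf tame} if it is defined on some grid and its values are finite dimensional. Tame functors are given to algorithms by a grid and the matrices of the structure maps.

A {\bf bounded} functor is a tame functor that vanishes outside a bounded set. An {\bf interval} is a functor equal to $K$, with identity maps, on a convex and connected subposet, and zero elsewhere. It is a {\bf box} if this subposet is $\{v\mid p\leq v\prec q\}$ for some $p\prec q$. We say that $H$ {\bf has $m$ box summands} if $H\cong B_1\oplus\dots\oplus B_m\oplus H'$ with boxes $B_i$.
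\end{point}

\begin{point}{\bf Stabilization.}
A {\bf $\tau$-interleaving} between $G$ and $F$ consists of natural maps $\varphi\colon G(v)\to F(v+\tau)$ and $\psi\colon F(v)\to G(v+\tau)$ whose two compositions are structure maps. The infimum of such $\tau$ is $d_I(G,F)$; see \cite{Le}. An {\bf invariant} is a function $f$ from isomorphism classes of bounded functors to $\{0,1,2,\dots\}$. Except in Section~\ref{sec:betti}, the minimum defining $\widehat f$ is taken over bounded functors.
\end{point}

\begin{point}\label{pt:betti}{\bf Betti numbers.}
For a tame $G$, the number $\beta_nG$ is the least rank of the $n$-th term in a free resolution of $G$. It is the total dimension of the $n$-th Koszul homology \cite[Sections 5 and 6]{GC}. It is additive, and equals $\binom rn$ on a box. The top Koszul homology consists of the elements killed by one step in each of the $r$ directions. Hence $\beta_rF\leq\beta_rG$ for a tame subfunctor $F\subset G$.
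\end{point}

\section{Invariants that count}\label{sec:count}

\begin{Def}
Let $G$ be bounded. Let $\Gamma$ and $\Gamma'$ be grids and $\theta\colon\Gamma'\to\Gamma$ a product of increasing bijections. If the extension $H$ of $G|_\Gamma\circ\theta$ is bounded, we call it a {\bf coarsening} of $G$ along $\Gamma$. If $G$ is defined on $\Gamma$, we call $H$ a {\bf rescaling} of $G$. An invariant is {\bf rescaling invariant} if it takes the same value on a functor and on all its rescalings.
\end{Def}

The functor $H$ is bounded exactly when $G$ vanishes at all points of $\Gamma$ that have a maximal coordinate. In that case we may replace the largest element of each $\Gamma_i$ by any sufficiently large number without changing $H$.

\begin{prop}\label{prop:coarse}
Let $G$ and $H$ be bounded.
\begin{enumerate}
\item If $H$ is a coarsening of $G$, then for every rational $\delta>0$ some rescaling of $G$ is $\delta$-interleaved with $H$.
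\item For all sufficiently small $\delta>0$, every bounded $F$ that is $\delta$-interleaved with $H$ has a coarsening of which $H$ is a direct summand.
\end{enumerate}
\end{prop}

\begin{proof}
(1):\quad Let $H$ be given by $\theta\colon\Gamma'\to\Gamma$. By the remark above we may assume that $G$ is defined on a grid $\Delta\supset\Gamma$ with $\max\Delta_i=\max\Gamma_i$. Extend each $\theta_i$ to an increasing bijection $\Delta'_i\to\Delta_i$, placing each new point of $\Delta'_i$ at most $\delta$ below the next point of $\Gamma'_i$. Let $G'$ be the resulting rescaling of $G$.

Write $H(v)=G(\sigma(v))$ and $G'(v)=G(\rho(v))$, where $\sigma$ and $\rho$ round each coordinate down to $\Gamma'$ and $\Delta'$ respectively and then apply $\theta$. A coordinate that cannot be rounded down is sent to $-\infty$, where $G$ is zero. By construction $\sigma(v)\leq\rho(v)\leq\sigma(v+\delta)$. The structure maps of $G$ therefore give a $\delta$-interleaving between $H$ and $G'$.

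(2):\quad Let $H$ be defined on $\Gamma$, and let $2\delta$ be smaller than all gaps in the sets $\Gamma_i$. Given $F$, increase the largest element of each $\Gamma_i$ so that it lies beyond the support of $F$. For $\gamma\in\Gamma$ the composition $H(\gamma)\to F(\gamma+\delta)\to H(\gamma+2\delta)$ is an isomorphism, natural in $\gamma$. So $H|_\Gamma$ is a retract of $\gamma\mapsto F(\gamma+\delta)$, whose extension is a coarsening of $F$.
\end{proof}

\begin{Def}\label{def:count}
The stabilization $\widehat f$ {\bf counts} if for every $k$ there is an $m$ with the following property: if a bounded $H$ has $m$ box summands, then $\widehat f\,H(\delta)>k$ for some $\delta>0$.
\end{Def}

\begin{prop}\label{prop:criteria}
In each of the following cases $f$ is rescaling invariant and $\widehat f$ counts.
\begin{enumerate}
\item[(a)] $f$ is rescaling invariant, additive, lower semicontinuous with respect to $d_I$, and non-zero on some box.
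\item[(b)] $f$ does not increase under coarsening, and for every $k$ there is an $m$ such that $f>k$ on all bounded functors with $m$ box summands.
\end{enumerate}
\end{prop}

\begin{proof}
(a):\quad All boxes are rescalings of each other, so $f(H)\geq m$ if $H$ has $m$ box summands. As $f$ is integer valued, semicontinuity gives $\widehat f\,H(\delta)=f(H)$ for small $\delta$.

(b):\quad Being a rescaling is a symmetric relation, so $f$ is rescaling invariant. Suppose $H$ has $m$ box summands. By \ref{prop:coarse}(2), every bounded $F$ sufficiently close to $H$ has a coarsening with $m$ box summands. Hence $f(F)>k$.
\end{proof}

\begin{example}\label{ex:betti}
Restriction to a grid and extension from a grid are exact and preserve free functors without increasing their rank. So $\beta_n$ does not increase under coarsening. By \ref{pt:betti}, it satisfies (b) for $0\leq n\leq r$.
\end{example}

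\begin{example}
The rank invariant $\rk G$ assigns to $v\leq w$ the rank of $G(v\leq w)$. For bounded $G$ it is an integer combination $\sum_ic_i\rk B_i$ of rank invariants of boxes \cite{BOO}. The least possible value $s(G)$ of $\sum_i|c_i|$ is the size of the signed barcode.

This invariant satisfies (b). Along a grid whose largest coordinates are large enough, each $B_i$ coarsens to a box or to zero, so $s$ does not increase under coarsening. If $s(G)\leq k$, then the values of $G$ have dimension at most $k$. Moreover $G$ is defined on the grid spanned by the corners of the $B_i$, because inside a cell of this grid the rank of each structure map equals the dimensions of its source and target. Thus $G$ has at most $k(2k)^r$ box summands.
\end{example}

\section{The case $r=1$ and invariants that do not count}\label{sec:one}

\begin{point}
Let $r=1$. A bounded functor is a sum of bars, so an additive rescaling invariant $f$ is $c$ times the number of bars, for a constant $c$. By the isometry theorem \cite{Le}, $\widehat f\,G(\tau)$ is $c$ times the number of bars longer than $2\tau$. Thus Theorem 1 needs $r\geq2$.
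\end{point}

\begin{point}
For any $r$, let $f(G)=\max_v\dim G(v)$. This is rescaling invariant, but $\widehat f$ does not count, because $f$ equals $1$ on any sum of disjoint boxes. If $F$ is $\tau$-interleaved with $G$, then $G(v-\tau\leq v+\tau)$ factors through $F(v)$. The images of these maps form a functor that is itself $\tau$-interleaved with $G$, the erosion of $G$ \cite{Bj}. For tame functors the infimum defining $d_I$ is attained \cite[Theorem 6.1]{Le}, so
\[
\widehat f\,G(\tau)=\max_v\ \rk G(v-\tau\leq v+\tau).
\]
This is computable in polynomial time, so the counting hypothesis is needed too.
\end{point}

\section{The case $r\geq2$}\label{sec:two}

In this section $K$ is finite, and $r\geq2$ and $m\geq1$ are fixed. We first prove that a problem in linear algebra is hard, and then encode it in a functor.

\begin{point}{\bf Input.}
An input is a finite dimensional vector space $U$ together with linear maps
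\[
x_e\colon K^2\to U,\qquad \xi_e\colon U\to K^2,\qquad \xi_ex_e=\id,
\]
indexed by the elements $e$ of a non-empty finite set $E$. We call the input
\begin{itemize}
\item {\bf linked} if there are $\lambda\colon U\to K^2$ and $\mu\colon K^2\to U$ with $\xi_e\mu\lambda x_e=\id$ for all $e$;
\item {\bf scattered} if for all $\lambda\colon U\to K^{2m}$ and $\mu\colon K^{2m}\to U$ there is an $e$ with $\lambda x_e=0$ and $\xi_e\mu=0$.
\end{itemize}
\end{point}

A hypergraph is $c$-colorable if its vertices can be given $c$ colors so that no edge is monochromatic. We use the following theorem of Dinur, Regev and Smyth \cite{DRS}: for every constant $c\geq2$, it is NP-hard to distinguish $2$-colorable $3$-uniform hypergraphs from those that are not $c$-colorable.

\begin{prop}\label{prop:input}
It is NP-hard to distinguish linked inputs from scattered ones.
\end{prop}

\begin{proof}
Put $c=|K|^{8m}$. Take a $3$-uniform hypergraph with edge set $E$, and order the vertices of each edge. Let $\omega=\left[\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right]$, so that $1+\omega+\omega^2=0$ and $\omega^3=1$. Let $V$ be the sum of one copy of $K^2$ for each vertex $u$, with inclusions $\iota_u$ and projections $\pi_u$. For $e=(u_0,u_1,u_2)$ put
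\[
y_e=\sum_{j=0}^2\iota_{u_j}\omega^j\colon K^2\to V,\qquad
\eta_e=\sum_{j=0}^2\omega^{-j}\pi_{u_j}\colon V\to K^2 .
\]
Consider the linear system $\eta_e\alpha y_e=\id$, $e\in E$, in an unknown $\alpha\colon V\to V$.

Suppose that $(a_u)$ is a $2$-coloring with colors $0$ and $1$. Put $\lambda_0=\sum a_u\pi_u$ and $\mu_0=\sum a_u\iota_u$. If $u_j$ is the vertex of $e$ whose color differs from the other two, then $\lambda_0y_e=\pm\omega^j$ and $\eta_e\mu_0=\pm\omega^{-j}$, with the same sign. Hence $\mu_0\lambda_0$ solves the system.

The reduction first tries to solve the system. If there is no solution, the hypergraph is not $2$-colorable, and we output a fixed scattered input. One such input is $U=K^{4m+2}$ with all pairs $(x,\xi)$ satisfying $\xi x=\id$. It is scattered because $\ker\lambda$ always contains a plane that meets $\im\mu$ trivially.

Otherwise we choose any solution $\alpha$ and output
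\[
U=V\oplus V,\qquad x_e=(y_e,0),\qquad \xi_e(z,z')=\eta_e(\alpha z+z').
\]
If the hypergraph is $2$-colorable, this input is linked by $\lambda(z,z')=\lambda_0z$ and $\mu=(0,\mu_0)$.

Suppose the hypergraph is not $c$-colorable. Let $\lambda\colon U\to K^{2m}$ and $\mu=(\mu_1,\mu_2)\colon K^{2m}\to U$ be given. Color the vertex $u$ by the pair of matrices $\lambda\circ(\iota_u,0)$ and $\pi_u\circ(\alpha\mu_1+\mu_2)$. This uses at most $c$ colors, so some edge $e$ is monochromatic. Since $1+\omega+\omega^2=0$, we get $\lambda x_e=0$ and $\xi_e\mu=0$.
\end{proof}

\begin{point}\label{pt:functor}{\bf The functor of an input.}
The following construction is a variant of the band functors of \cite{GC}. It describes a functor by births and deaths, as in the flange presentations of \cite{Mi}.

Put $\ell=3m|E|$. Let $e_1,\dots,e_\ell$ be an enumeration of $E$ repeated $3m$ times, and call each repetition a {\bf round}. Write $x_s$ and $\xi_s$ for the maps indexed by $e_s$. Put
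\[
c_s=(3s,-3s,0,\dots,0),\qquad p_s=c_s-1,\qquad q_s=c_s+2,\qquad \tau=3\ell+2 .
\]
Then $-\tau\leq p_s$ and $q_s\leq\tau$. Comparing the first two coordinates shows that
\begin{equation}\label{eq:sep}
p_s\leq v\prec q_t\quad\text{implies}\quad s=t .
\end{equation}
Define two increasing families of subspaces of $U$:
\[
P(v)=\begin{cases}U&\text{if }v\geq\tau\\ \sum_{p_s\leq v}\im x_s&\text{otherwise,}\end{cases}
\qquad
R(v)=\begin{cases}0&\text{if }v\prec-\tau\\ \bigcap_{v\prec q_s}\ker\xi_s&\text{otherwise.}\end{cases}
\]
An empty intersection is $U$. Finally put
\[
G(v)=\big(P(v+\tau)+R(v-\tau)\big)\big/R(v-\tau).
\]
This functor is constant on half-open integer unit cubes and vanishes outside $[-2\tau,2\tau)^r$. It is therefore bounded and can be written down in polynomial time.
\end{point}

\begin{prop}\label{prop:yes}
If the input is linked, then $G$ is $\tau$-interleaved with $B\oplus B$, where $B$ is the box on $D=[-\tau,\tau)^r$.
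\end{prop}

\begin{proof}
Put $Z=B\oplus B$. For $v\in D$ we have $G(v-\tau)=P(v)$, $Z(v)=K^2$ and $G(v+\tau)=U/R(v)$. Define
\[
G(v-\tau)\xrightarrow{\ \varphi\ }Z(v)\xrightarrow{\ \psi\ }G(v+\tau)
\]
to be induced by $\lambda$ and $\mu$ if $v\in D$, and to be zero otherwise. If a coordinate of $v$ is less than $-\tau$, then $G(v-\tau)=0$. If a coordinate of $v$ is at least $\tau$, then $G(v+\tau)=0$. These two facts show that $\varphi$ and $\psi$ are natural, and that $\psi\varphi$ is the structure map for $v\notin D$.

For $v\in D$ we need $\id-\mu\lambda$ to map $P(v)$ into $R(v)$. That is, we need $\xi_t(\id-\mu\lambda)x_s=0$ whenever $p_s\leq v\prec q_t$. By \eqref{eq:sep} we have $s=t$, so this holds because the input is linked. The condition on $\varphi\psi$ is empty, since $Z(v)$ and $Z(v+2\tau)$ are never both non-zero.
\end{proof}

\begin{prop}\label{prop:no}
If the input is scattered, then every bounded $F$ that is $(\tau+1)$-interleaved with $G$ has a coarsening with $m$ box summands.
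\end{prop}

\begin{proof}
Choose $T>3\tau+1$ such that $F$ vanishes whenever a coordinate is at least $T$. The coarsening of $F$ along $\prod_i\{v_i,T\}$ is a sum of $\dim F(v)$ boxes, for any $v\prec T$. We may therefore assume that $\dim F(v)\leq m$ for all $v$.

The interleaving gives natural maps
\begin{align*}
a_v&\colon P(v-1)\twoheadrightarrow G(v-1-\tau)\to F(v),\\
b_v&\colon F(v)\to G(v+1+\tau)\hookrightarrow U/R(v+1),
\end{align*}
and $b_va_v$ is induced by the identity of $U$. The composition $a_vx_s$ is defined for $v\geq c_s$, and $\xi_sb_v$ is defined for $v\leq c_s$.
\smallskip

\noindent{\bf Step 1.} Divide the rounds into $m$ blocks of three consecutive rounds, and fix a block. Let its first round consist of the indices from $s$ to $s'$, and its last round of those from $t'$ to $t$. We claim that the middle round contains an index $j$ such that
\begin{equation}\label{eq:isolate}
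\begin{aligned}
a_vx_j&=0&&\text{for } v=c_s\vee c_j\text{ and }v=c_j\vee c_t,\\
\xi_jb_v&=0&&\text{for } v=c_s\wedge c_j\text{ and }v=c_j\wedge c_t .
\end{aligned}
\end{equation}

At each of the two points $v=c_s\vee c_{s'}$ and $v=c_{t'}\vee c_t$, the domain of $a_v$ contains $\im x_e$ for all $e\in E$. Extend these two maps $a_v$ linearly to $U$. Together they give a map $\lambda$ from $U$ to a space of dimension at most $2m$.

At each of the two points $v=c_s\wedge c_{s'}$ and $v=c_{t'}\wedge c_t$, all the $\xi_e$ vanish on $R(v+1)$. Lift these two maps $b_v$ linearly to $U$. Together they give a map $\mu$ to $U$ from a space of dimension at most $2m$.

As the input is scattered, $\lambda x_e=0$ and $\xi_e\mu=0$ for some $e$. Let $j$ be the index of $e$ in the middle round. Since $s'<j<t'$, we have
\begin{align*}
c_s\vee c_{s'}&\leq c_s\vee c_j,& c_{t'}\vee c_t&\leq c_j\vee c_t,\\
c_s\wedge c_{s'}&\geq c_s\wedge c_j,& c_{t'}\wedge c_t&\geq c_j\wedge c_t .
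\end{align*}
Now \eqref{eq:isolate} follows from the naturality of $a$ and $b$.
\smallskip

\noindent{\bf Step 2.} Let $S$ consist of the three indices $s,j,t$ from each block. Consider the grid with
\[
\Gamma_1=3S\cup\{T\},\qquad \Gamma_2=(-3S)\cup\{T\},\qquad \Gamma_i=\{0,T\}\ \text{ for }i\geq3 .
\]
In $\Gamma$ the immediate predecessors of $c_j$ are $c_s\wedge c_j$ and $c_j\wedge c_t$. Its immediate successors are $c_s\vee c_j$, $c_j\vee c_t$, and points with a coordinate equal to $T$, where $F$ vanishes.

Let $Z_j$ be the functor on $\Gamma$ with value $K^2$ at $c_j$ and zero elsewhere. By \eqref{eq:isolate}, the maps $a_{c_j}x_j$ and $\xi_jb_{c_j}$ define natural transformations $Z_j\to F|_\Gamma\to Z_j$. Their composition is $\xi_jx_j=\id$. The functors $Z_j$ of different blocks have disjoint supports, so their sum is a retract of $F|_\Gamma$. The extension of each $Z_j$ is a sum of two boxes. Hence the coarsening of $F$ along $\Gamma$ has $2m$ box summands.
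\end{proof}

Propositions \ref{prop:input}, \ref{prop:yes} and \ref{prop:no} together give:

\begin{thm}\label{thm:gap}
Given a bounded functor $G$ and a positive integer $\tau$, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item $G$ is $\tau$-interleaved with $B\oplus B$ for a box $B$;
\item every bounded functor that is $(\tau+1)$-interleaved with $G$ has a coarsening with $m$ box summands.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem 1]
The number $k_0=f(B\oplus B)$ does not depend on the box $B$. Fix any $k\geq k_0$, choose $m$ as in Definition~\ref{def:count}, and apply Theorem~\ref{thm:gap}. In case (1) we have $\widehat f\,G(\tau)\leq k_0$.

In case (2), let $F$ be bounded with $d_I(G,F)\leq\tau$. Then $F$ has a coarsening $H$ with $m$ box summands. Choose $\delta>0$ with $\widehat f\,H(\delta)>k$. By \ref{prop:coarse}(1), some rescaling $F'$ of $F$ is within distance $\delta$ of $H$. Therefore
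\[
f(F)=f(F')\geq\widehat f\,H(\delta)>k .
\]
So it is NP-hard to distinguish $\widehat f\,G(\tau)\leq k_0$ from $\widehat f\,G(\tau)>k$, where $k$ is an arbitrarily large constant.
\end{proof}

\section{Betti numbers of tame functors}\label{sec:betti}

In \cite{GC} the minimum defining $\widehat\beta_n$ runs over all tame functors. Allowing unbounded functors can only lower the minimum, so this version needs an additional argument.

\begin{thm}
Let $K$ be finite, $r\geq2$ and $0\leq n\leq r$. With the minimum taken over all tame functors, $\widehat\beta_n$ is NP-hard to approximate within any constant factor.
\end{thm}

\begin{proof}
We use Theorem~\ref{thm:gap} with an arbitrary constant $m$. In case (2), Example~\ref{ex:betti} shows that all the Betti numbers of a bounded functor $(\tau+1)$-interleaved with $G$, up to the number of parameters, are at least $m$.
\smallskip

\noindent{\bf $n=0,1$:}\quad In case (1), $\widehat\beta_nG(\tau)\leq2r$. In case (2), let $F$ be tame and $(\tau+1)$-interleaved with $G$. For large $T$, the quotient of $F$ that agrees with $F$ on $\{v\prec T\}$ and vanishes elsewhere is bounded and still $(\tau+1)$-interleaved with $G$. Hence $\beta_0F\geq m$.

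When all coordinates of $v$ are large, $F(v\leq v+2\tau+2)$ is an isomorphism that factors through a zero value of $G$, so $F(v)=0$. Evaluating a minimal presentation at such a $v$ gives $\beta_1F\geq\beta_0F\geq m$.
\smallskip

\noindent{\bf $n\geq2$:}\quad Take $G$ from Theorem~\ref{thm:gap} with $n$ parameters. For $w\in\Q^{r-n}$ put $G'(v,w)=G(v)$ if $w\geq0$, and $G'(v,w)=0$ otherwise. In case (1), the same operation applied to $B\oplus B$ shows that $\widehat\beta_nG'(\tau)\leq2$.

In case (2), let $F'$ be tame and $(\tau+1)$-interleaved with $G'$. Put $F=F'(-,w)$, where all coordinates of $w$ are large. Then $F$ is $(\tau+1)$-interleaved with $G$, and $\beta_nF\leq\beta_nF'$ because free resolutions restrict. Let $F_1\subset F$ be the image of the interleaving map from $G$. It is bounded, and the interleaving restricts to one between $G$ and $F_1$. As $F$ has $n$ parameters, \ref{pt:betti} gives $m\leq\beta_nF_1\leq\beta_nF$. Hence $\widehat\beta_nG'(\tau)\geq m$.
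\end{proof}

\section{The distance to barcodes}\label{sec:barcodes}

In this section $K$ is a finite field or the rationals, and $r\geq2$ and $m\geq1$ are fixed. Theorem 1 does not apply to the largest dimension of a value of an indecomposable summand, since this invariant is $1$ on all sums of boxes. We use a separate reduction, from 3-SAT.

\begin{point}{\bf Systems of pairs.}
A system of pairs is a finite dimensional space $V$ with subspaces $L_s\subset U_s$ for $1\leq s\leq\ell$. It is {\bf split} if $V$ has a basis such that, for each $s$, some subspace $C_s$ spanned by basis vectors satisfies $L_s\subset C_s\subset U_s$. A decomposition $V=\bigoplus_iV_i$ with projections $\pi_i$ is {\bf admissible} if $\dim V_i\leq m$ and $\pi_iL_s\subset U_s$ for all $i$ and $s$.

Put $p_s=(4s,-4s,0,\dots,0)$ and $T=4\ell+12$. Consider the subfunctor of the constant functor $V$ generated, for all $s$, by
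\[
L_s\text{ at }p_s,\qquad U_s\text{ at }p_s+2,\qquad V\text{ at }p_s+4 .
\]
Let $G$ agree with this subfunctor on $\{v\prec T\}$ and vanish elsewhere. Placing independent constraints along an antichain in this way follows \cite{BBK,GC}.
\end{point}

\begin{prop}\label{prop:pairs}\leavevmode
\begin{enumerate}
\item If the system is split, then $G$ is $1$-interleaved with a finite sum of bounded intervals.
\item Suppose $d_I(G,F)<2$, where $F=\bigoplus_iF_i$ is a finite sum and all values of all $F_i$ have dimension at most $m$. Then $V$ has an admissible decomposition.
\end{enumerate}
\end{prop}

\begin{proof}
(1):\quad Define $F$ in the same way as $G$, with generators $C_s$ at $p_s+1$ and $V$ at $p_s+3$. It is a sum of intervals, one for each basis vector. The chains $L_s\subset C_s\subset U_s\subset V$ show that $G(v)\subset F(v+1)$ and $F(v)\subset G(v+1)$ whenever $v+1\prec T$. These inclusions, and zero maps elsewhere, form a $1$-interleaving.

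(2):\quad Let $(\varphi,\psi)$ be a $\delta$-interleaving with $\delta<2$, and let $c$ be the point with all coordinates $4\ell+6$. The functor $G$ is constant, with value $V$, between $c-\delta$ and $c+3\delta$. Hence $\psi\colon F(c)\to G(c+\delta)=V$ is surjective and $\varphi\colon V\to F(c+2\delta)$ is injective. So $\varphi$ identifies $V$ with the image of $F(c\leq c+2\delta)$. Let $V_i$ correspond to the image of $F_i(c\leq c+2\delta)$. Then $V=\bigoplus V_i$ and $\dim V_i\leq m$.

Let $C_s\subset V$ correspond to the image of $F(p_s+\delta\leq c+2\delta)$. This image is the sum of the corresponding images for the $F_i$, so $\pi_iC_s\subset C_s$. Under our identification $C_s$ is the image of $\psi\colon F(p_s+\delta)\to G(p_s+2\delta)\subset V$. It contains $G(p_s)=L_s$. Since $2\delta<4$, we also have $G(p_s+2\delta)\subset U_s$. Thus $\pi_iL_s\subset C_s\subset U_s$.
\end{proof}

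\begin{point}{\bf Disjunctions.}
A disjunction on a vector space $W$ is a pair of subspaces $(W',W'')$. A vector {\bf satisfies} it if it lies in $W'\cup W''$. A subspace $Y$ {\bf satisfies} it if $Y=(Y\cap W')+(Y\cap W'')$.

Given a finite list of disjunctions, repeat each of them $m$ times and write the resulting list as $(W'_d,W''_d)$. For each $d$ take a new space $X_d$ with an isomorphism $t_d\colon W\to X_d$. Put
\[
V=W\oplus\bigoplus_dX_d,\qquad X'_d=\{t_d(z)+z\mid z\in W\}.
\]
The {\bf associated system} on $V$ consists of the pair $W\subset W$ and, for all $d$, the pairs
\[
X_d\subset X_d+W'_d,\qquad X'_d\subset X'_d+W''_d .
\]
\end{point}

\begin{prop}\label{prop:disj}\leavevmode
\begin{enumerate}
\item If $W$ has a basis of vectors satisfying all the disjunctions, then the associated system is split.
\item If the associated system has an admissible decomposition, then $W$ is a direct sum of subspaces of dimension at most $m$ that satisfy all the disjunctions.
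\end{enumerate}
\end{prop}

\begin{proof}
(1):\quad Let $(b_j)$ be such a basis. Put $b_{d,j}=t_d(b_j)$ if $b_j\in W''_d$, and $b_{d,j}=t_d(b_j)+b_j$ otherwise. The $b_j$ and $b_{d,j}$ form a basis of $V$. Fix $d$. The span of all $b_{d,j}$ and of those $b_j$ not in $W''_d$ lies between $X_d$ and $X_d+W'_d$. The span of all $b_{d,j}$ and of those $b_j$ in $W''_d$ lies between $X'_d$ and $X'_d+W''_d$.

(2):\quad Since $\pi_iW\subset W$, the space $W$ is the direct sum of the subspaces $W_i=V_i\cap W$. Fix $i$ with $W_i\neq0$. The map induced by $\pi_i$ on $V/W=\bigoplus X_d$ preserves each $X_d$ and has rank $\dim V_i-\dim W_i<m$. So among the $m$ copies of a given disjunction there is one, say $d$, with $\pi_iX_d\subset W$. For $z\in W_i$ we then have
\begin{align*}
\pi_it_d(z)&\in(X_d+W'_d)\cap W=W'_d,\\
\pi_i(t_d(z)+z)&\in(X'_d+W''_d)\cap W=W''_d .
\end{align*}
Both vectors lie in $W_i$, and their difference is $z$.
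\end{proof}

\begin{point}{\bf Formulas.}
Take a 3-SAT formula with non-empty clauses. A {\bf local solution} is a pair $(S,a)$, where $S$ is a set of at most $3m$ variables and $a\colon S\to\{0,1\}$ satisfies every clause whose variables all lie in $S$. Let $W$ have one coordinate $w_{S,a}$ for each local solution. Write $w_\emptyset$ for the coordinate with $S=\emptyset$. Let $W_0\subset W$ be defined by the equations
\begin{equation}\label{eq:marg}
w_{S,a}=\sum_{a'|_S=a}w_{S',a'},
\end{equation}
one for each local solution $(S,a)$ and each $S'\supset S$ with $|S'|\leq3m$. The sum is over local solutions $(S',a')$. Consider the disjunctions
\begin{enumerate}
\item[(i)] $\big(\{w_\emptyset=0\},\ W_0\big)$;
\item[(ii)] $\big(\{w_{S,a}=0\},\ \{w_{S,a'}=0\text{ for all }a'\neq a\}\big)$, one for each local solution $(S,a)$.
\end{enumerate}
\end{point}

The last step of the next proof, which extracts an assignment from short consistent lists, is in the spirit of the combinatorial gap theorem of Barto and Kozik \cite{BK}.

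\begin{prop}\label{prop:sat}\leavevmode
\begin{enumerate}
\item If the formula is satisfiable, then $W$ has a basis of vectors satisfying all the disjunctions.
\item If a subspace $Y$ of dimension at most $m$ satisfies all the disjunctions and $w_\emptyset$ does not vanish on $Y$, then the formula is satisfiable.
\end{enumerate}
\end{prop}

\begin{proof}
(1):\quad Fix a satisfying assignment. Put $b_{S,a}=1$ if $a$ is its restriction to $S$, and $b_{S,a}=0$ otherwise. Then $b\in W_0$, $b_\emptyset=1$, and $b$ satisfies (ii). The unit vectors with $S\neq\emptyset$ satisfy (i) and (ii). Together with $b$ they form a basis.

(2):\quad By (i) there is a $w\in Y\cap W_0$ with $w_\emptyset\neq0$. Put $A(S)=\{a\mid w_{S,a}\neq0\}$. By (ii), for each $a\in A(S)$ there is a vector in $Y$ whose only non-zero coordinate of the form $(S,a')$ is $(S,a)$. These vectors are independent, so $|A(S)|\leq m$.

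By \eqref{eq:marg}, for $S\subset S'$ every element of $A(S)$ has an extension in $A(S')$. Start with $S=\emptyset$, for which $|A(S)|=1$. As long as adding at most three variables to $S$ increases $|A(S)|$, add them. This stops after at most $m-1$ steps, with $|S|\leq3m-3$. For every set $J$ of at most three variables, each element of $A(S)$ now has exactly one extension in $A(S\cup J)$.

Fix $a\in A(S)$ and denote this extension by $a_J$. Give each variable $x$ the value $a_{\{x\}}(x)$. If $x\in J$, then $a_{\{x\}}$ has an extension in $A(S\cup J)$, and by uniqueness it is $a_J$. So our assignment agrees with $a_J$ on $J$. Taking for $J$ the variables of a clause shows that the clause is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem 2]
From a formula, construct the disjunctions on $W$, the associated system of pairs, and its functor $G$. For fixed $m$ and $r$ this takes polynomial time.

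If the formula is satisfiable, then parts (1) of Propositions \ref{prop:sat}, \ref{prop:disj} and \ref{prop:pairs} show that $G$ is $1$-interleaved with a sum of intervals.

Conversely, suppose that $d_I(G,F)<2$ for a tame $F$ whose indecomposable summands have all values of dimension at most $m$. By parts (2) of Propositions \ref{prop:pairs} and \ref{prop:disj}, $W$ is a direct sum of subspaces of dimension at most $m$ satisfying all the disjunctions. The coordinate $w_\emptyset$ is non-zero on one of them. By \ref{prop:sat}(2), the formula is satisfiable.
\end{proof}

\end{document}
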